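# Pruned trees are Koszul: a proof by counting ascents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fresse proved that Batanin's category of pruned $n$-level trees is Koszul over any commutative ring, with an explicit Koszul dual. We give a short, self-contained proof. We filter the Koszul complex by a number of *ascents* and observe that each graded piece is the cone of an isomorphism.

## 1. Earlier work and what is new

Fresse [F, Théorème 3.9] proved that an explicit map $\iota\colon K(\Omega_n^{epi})\to B(\Omega_n^{epi})$, from the Koszul construction to the bar construction, is a quasi-isomorphism. The main difficulty is to show that a complex $L_u$, spanned by the factorizations of a morphism $u\neq\mathrm{id}$, is acyclic. Livernet and Richter [LR] had treated the case where the target of $u$ has one leaf.

Fresse's proof extends theirs and is an induction on $n$ through a spectral sequence. It classifies the lifts of a factorization of the truncated morphism, and identifies $E^0$ with tensor products of summands of bar complexes of tensor products of free algebras. It then applies the Künneth formula and constructs explicit cycles to compute $d^1$. Graded labels on the leaves carry the signs through the induction.

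There is also a topological route, although I have not seen it written out for this theorem. Labelled pruned trees index the Fox–Neuwirth cells, which give a regular CW decomposition of a sphere ([BjZ]; see [BlZ, §3]). Its face poset is Cohen–Macaulay, and one can apply the Koszulity criteria of Polo and Woodcock, extended to categories in [FL]. This route needs the closure relations and regularity of the cells, and the homology of links. Identifying $\iota$ still requires a sign computation.

**What is new** is the acyclicity proof in Section 4. It uses one statistic and one bijection, and treats all levels at once. It needs no induction on $n$, no auxiliary algebras or labels, no previously computed homology, and no topology. It also applies unchanged to trees that are not pruned.

The proof of the theorem relies on only two outside facts:

- The cone of an isomorphism is acyclic.
- A map of finitely filtered complexes is a quasi-isomorphism if it is one on each graded piece.

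The complex $L_u$ and the three cases in Lemma 1 come from [F], but everything needed about them is proved here. Splitting off a least element is the classical contraction of the bar complex, used for $n=1$ in [LR, §2] and familiar from matchings on ordered set partitions. Pairing basis elements within the fibres of a monotone map is a standard device of discrete Morse theory [K, Chapter 11].

## 2. The theorem

Fix a commutative ring $\Bbbk$. A *tree* is a finite rooted tree with a left-to-right order on the children of each vertex. We identify isomorphic trees. The *height* of a vertex is its distance from the root. Write $x\prec y$ if $x$ and $y$ are siblings and $x$ is to the left of $y$. Write $x\preceq y$ if $x\prec y$ or $x=y$.

A *morphism* $u\colon\tau\to\sigma$ is a surjection on vertices that preserves heights, parents and $\preceq$. Its *degree* is $|\tau|-|\sigma|$, where $|\tau|$ is the number of vertices. The morphisms of degree $0$ are the identities.

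The category $\Omega_n^{epi}$ is the full subcategory of trees whose leaves all have height $n$. If $\tau$ lies in it, so does the target of every morphism out of $\tau$. Factorizations are therefore the same in both categories, and we may work with all trees.

We record two immediate facts.

**(F1)** A morphism $u\ne\mathrm{id}$ identifies two distinct siblings: take two identified vertices of least height. A morphism that identifies two siblings also identifies them with every sibling in between.

**(F2)** Hence a morphism $f$ of degree $1$, called a *merge*, is specified by two adjacent siblings $s\prec t$ and an arbitrary shuffle of their two lists of children. A morphism $v$ with the same source factors through $f$ if and only if $v(s)=v(t)$ and $v$ is weakly increasing along the shuffled list. The factorization is unique because $f$ is onto.

**Signs.** Let $\Lambda(\tau)$ be the exterior algebra over $\mathbb Z$ on the non-root vertices of $\tau$. Let $\omega_\tau$ be the product of these vertices in depth-first order. Each morphism $u$ induces an algebra map $u_*$. For a merge $f\colon\tau\to\theta$ of $s\prec t$, write $\omega_\tau=s\wedge t\wedge\eta$ and define $\operatorname{sgn}(f)=\pm1$ by
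$$f(t)\wedge f_*\eta=\operatorname{sgn}(f)\,\omega_\theta .$$
This is the sign of [F, §2.2].

**The bar complex.** Let $B_u$ be the free $\Bbbk$-module on the words $[u_1|\cdots|u_m]$ of non-identity morphisms with $u_1\cdots u_m=u$. Such a word has degree $m$, and
$$\partial[u_1|\cdots|u_m]=\sum_{i=1}^{m-1}(-1)^i[u_1|\cdots|u_iu_{i+1}|\cdots|u_m].$$
For $u$ of degree $d$, put
$$\iota(u)=\sum_{u=f_1\cdots f_d}\operatorname{sgn}(f_1)\cdots\operatorname{sgn}(f_d)\,[f_1|\cdots|f_d].$$
Here and below, the letters $f$ and $g$ denote merges. For an identity, $B_u$ is spanned by the empty word, which is $\iota(u)$.

> **Theorem.** For every morphism $u$, the element $\iota(u)$ is a cycle, and $H_*(B_u)$ is the free $\Bbbk$-module of rank one on its class.

By definition, $B(\Omega_n^{epi})(\tau,\sigma)=\bigoplus_{u\colon\tau\to\sigma}B_u$. The complex $K(\Omega_n^{epi})(\tau,\sigma)$ is free on the morphisms $u\colon\tau\to\sigma$, placed in degree $\deg u$, with zero differential. So for pruned trees the theorem says exactly that $\iota\colon K(\Omega_n^{epi})\to B(\Omega_n^{epi})$ is a quasi-isomorphism.

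## 3. The sign identity

**Lemma 1.** *A morphism $u\colon\tau\to\sigma$ of degree $2$ has exactly two factorizations $u=gf$ into merges, and their signs $\operatorname{sgn}(g)\operatorname{sgn}(f)$ are opposite.*

*Proof.* Let $D_x$ be the odd derivation $\partial/\partial x$ of an exterior algebra on vertices. For a merge $f\colon\tau\to\theta$ of $s\prec t$ and for any morphism $w$, we have
$$f_*D_s\omega_\tau=\operatorname{sgn}(f)\,\omega_\theta,\qquad D_z\,w_*=w_*\sum_{w(x)=z}D_x .$$
The first formula restates the definition of the sign, and the second is the chain rule.

Define an alternating symbol $\langle s,x\rangle\in\mathbb Z$ by $u_*D_xD_s\omega_\tau=\langle s,x\rangle\,\omega_\sigma$. If $s$ and $z$ are the left vertices merged by $f$ and $g$ respectively, then
$$\operatorname{sgn}(g)\operatorname{sgn}(f)=\sum_{f(x)=z}\langle s,x\rangle .$$

Suppose first that $u$ identifies only siblings. Then the shuffle in (F2) is forced, and there are two cases.

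1. It identifies three siblings $a\prec b\prec c$. Then $f$ merges $a,b$ or $b,c$. The signs are $\langle a,a\rangle+\langle a,b\rangle=\langle a,b\rangle$ and $\langle b,a\rangle$.
2. It identifies two disjoint pairs $a\prec b$ and $c\prec d$. Then $f$ merges either pair. The signs are $\langle a,c\rangle$ and $\langle c,a\rangle$.

In the remaining case, $u$ identifies two non-siblings $c,d$. It then identifies their parents and nothing else, so the parents are adjacent siblings $a\prec b$. Thus $f$ merges $a,b$, and there are two allowed shuffles, differing in the order of $c$ and $d$. The signs are $\langle a,c\rangle$ and $\langle a,d\rangle$. Their sum vanishes because
$$u_*(D_c+D_d)D_a\omega_\tau=D_{u(c)}\,u_*D_a\omega_\tau=0 .$$
The last equality holds since the degree of $D_a\omega_\tau$ exceeds the top degree of $\Lambda(\sigma)$. ∎

By Lemma 1, the terms of $\partial\iota(u)$ cancel in pairs, so $\iota(u)$ is a cycle.

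Now let $L_u$ be the free $\Bbbk$-module on the factorizations $u=vw$. Write these as pairs $(v,w)$, placed in degree $\deg v$, and set
$$\partial(v,w)=(-1)^{\deg v}\sum_{v=v'f}\operatorname{sgn}(f)\,(v',fw).$$
Lemma 1 also gives $\partial^2=0$.

## 4. Acyclicity by ascents

**Proposition 2.** *If $u\colon\tau\to\sigma$ is not an identity, then $L_u$ is acyclic.*

*Proof.* A factorization $u=vw$ is determined by $w$, so we denote it by $w$. We identify the vertices of its middle tree with the fibres of $w$ and call them *blocks*.

Number the vertices of $\tau$ level by level, starting at the greatest height and going from left to right within each level. The symbol $<$ compares these numbers. An **ascent** of $w$ is a pair $(x,y)$ of vertices of $\tau$ such that
$$x<y,\qquad u(x)=u(y),\qquad w(x)\preceq w(y).$$
In particular, any two elements $x<y$ of one block form an ascent.

Let $A(w)$ be the set of ascents. It is nonempty by (F1). Since morphisms preserve $\preceq$,
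$$A(w)\subseteq A(fw).$$
So the number of ascents filters $L_u$. The associated graded complex is a direct sum of complexes $L^A$. Here $L^A$ has basis $\{w:A(w)=A\}$, and its differential keeps the terms with ascent set $A$. It suffices to show that each $L^A$ is acyclic.

Fix $A$, and choose $(a,b)\in A$ with $a$ as small as possible. Let $h$ be the height of $a$. Call a factorization *sorted* if it has no ascent at height $h+1$. Equivalently:

> All blocks at height $h+1$ are singletons, and each list of siblings at that height is arranged by increasing value of $u$, with ties broken by decreasing number.

Every basis element of $L^A$ is sorted, because vertices of height $h+1$ have numbers less than $a$. (If there are no such vertices, the condition is empty.) We will use the following observation twice.

> $(*)$ Let $w$ and $fw$ be factorizations of $u$, where $f$ merges blocks $\{a\}\prec Z$. If $fw$ is sorted and all elements of $Z$ exceed $a$, then $A(fw)=A(w)$.

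Indeed, a relation $fw(x)\preceq fw(y)$ that fails for $w$ either lies at height $h+1$, or has $x\in Z$ and $y=a$. Neither kind gives an ascent.

Write $L^A=L^0\oplus L^1$, where $L^0$ is spanned by the basis elements in which $\{a\}$ is a block, and $L^1$ by the others. Then $L^1$ is a subcomplex. We show that the component $L^0\to L^1$ of the differential is, up to signs, a bijection of bases.

*Merging.* Let $w$ be a basis element of $L^0$. Since $\{a\}\prec w(b)$, the block $\{a\}$ has an adjacent sibling $Z\preceq w(b)$ on its right. By (F1), $u$ takes the value $u(a)=u(b)$ on $Z$. Every $x\in Z$ exceeds $a$, since otherwise $(x,b)$ would be an ascent with $x<a$.

Merge $\{a\}$ with $Z$, shuffling their two sorted lists of children into one sorted list. By (F2), the result $fw$ is a factorization of $u$. By $(*)$, it lies in $L^1$.

No other term of $\partial w$ lies in $L^1$. A different shuffle would not be sorted. Merging $\{a\}$ with a block on its left, containing $x$ say, would make $(x,a)$ or $(a,x)$ an ascent. But $(x,a)\notin A$ by minimality of $a$, and $(a,x)\notin A$ because $w(x)\prec w(a)$.

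*Splitting.* Let $w'$ be a basis element of $L^1$, and let $\{a\}\sqcup Z$ be the block of $a$. All elements of $Z$ exceed $a$, by minimality of $a$. Replace this block by two adjacent siblings $\{a\}\prec Z$. Its children are singletons. Attach each to the new block that contains its parent in $\tau$, keeping their order.

The resulting map $w$ preserves parents. It also preserves $\preceq$: it could only reverse siblings $x\prec a$ with $x\in Z$, and these would satisfy $x<a$. Thus $w$ is a morphism, and $w'=fw$ for a merge $f$ of $\{a\}\prec Z$. By $(*)$, $w$ lies in $L^0$.

Splitting undoes merging because a shuffle keeps the order of each list. Merging undoes splitting because $w'$ is sorted. Hence $L^A$ is the cone of an isomorphism, and is acyclic. ∎

**Example.** Take $n=2$. Let $\tau$ have leaves $1,2,3$ with respective parents $4,5,6$, and let $\sigma$ have one leaf. There are twenty factorizations, all having the ascents $45,46,56$. In the table, parentheses enclose the children of a vertex of height one, and a bar marks a block with several leaves.

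| Other ascents | $a$ | Bijection $L^0\to L^1$ |
|---|---|---|
| none | 4 | $(1)(2)(3)\mapsto(2\,1)(3)$, $\quad(1)(3\,2)\mapsto(3\,2\,1)$ |
| $23$ | 2 | $(1)(2\,3)\mapsto(1)(\overline{23})$, $\quad(2\,3\,1)\mapsto(\overline{23}\,1)$ |
| $12$ | 1 | $(1\,2)(3)\mapsto(\overline{12})(3)$, $\quad(3\,1\,2)\mapsto(3\,\overline{12})$ |
| $12,13$ | 1 | $(1\,3\,2)\mapsto(\overline{13}\,2)$ |
| $13,23$ | 1 | $(2\,1\,3)\mapsto(2\,\overline{13})$ |
| $12,13,23$ | 1 | $(1\,2\,3)\mapsto(\overline{12}\,3)$, $\quad(1\,\overline{23})\mapsto(\overline{123})$ |

## 5. Proof of the theorem

We use induction on $d=\deg u$. The case $d=0$ is trivial, so let $d>0$.

Let $L'_u\subset L_u$ be the subcomplex spanned by the $(v,w)$ with $w\neq\mathrm{id}$. It omits only the top basis element $(u,\mathrm{id})$. By Proposition 2, $H_*(L'_u)$ is free of rank one on the class of $\partial(u,\mathrm{id})$.

Define a map raising degree by one,
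$$\phi\colon L'_u\to B_u,\qquad \phi(v,w)=[\iota(v)\,|\,w],$$
where $w$ is appended to each word of $\iota(v)$. For $v\ne\mathrm{id}$, the definition of $\iota$ gives
$$\iota(v)=\sum_{v=v'f}\operatorname{sgn}(f)\,[\iota(v')\,|\,f].\tag{1}$$
Together with $\partial\iota(v)=0$, this yields
$$\partial\phi(v,w)=(-1)^{\deg v}\sum_{v=v'f}\operatorname{sgn}(f)\,[\iota(v')\,|\,fw]=\phi\,\partial(v,w).$$
For $v=\mathrm{id}$, both sides are zero.

Filter both complexes by the degree of the last factor, which the differentials cannot decrease. On the associated graded complexes, $\phi$ is the direct sum, over all $u=vw$ with $w\ne\mathrm{id}$, of the maps
$$\Bbbk\cdot(v,w)\to B_v,\qquad (v,w)\mapsto\iota(v).$$
These are quasi-isomorphisms by induction, since $\deg v<d$. So $\phi$ induces an isomorphism on homology. Finally, (1) gives $\phi\,\partial(u,\mathrm{id})=(-1)^d\iota(u)$. ∎

## 6. The standard consequences

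For completeness, we recall how the small complexes and the minimal model of [F, §§4 and 7] follow. Write $\Omega$ for the $\Bbbk$-linearization of $\Omega_n^{epi}$. Each inclusion $\Bbbk\,\iota(u)\subset B_u$ is a quasi-isomorphism of bounded complexes of free modules, hence a chain homotopy equivalence.

**Tor and Ext.** Let $S$ be a contravariant and $T$ a covariant diagram of dg-modules. The two-sided normalized bar complex is
$$B(S,\Omega,T)=\bigoplus_{u\colon\tau\to\sigma}S(\sigma)\otimes B_u\otimes T(\tau),$$
with two additional faces given by the actions on $S$ and $T$. By (1) and its mirror image, the elements $x\otimes\iota(u)\otimes y$ span a subcomplex $K(S,\Omega,T)$. This is the Koszul complex of [F], up to rescaling each summand by $(-1)^{|\tau|}$.

Filter both complexes by $\deg u$. On the graded pieces the inclusion is $1\otimes\iota\otimes1$, a homotopy equivalence. So the inclusion is a quasi-isomorphism at each finite stage, and hence on the union. For diagrams whose values are cofibrant dg-modules, the bar complex computes Tor, and therefore
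$$\operatorname{Tor}^\Omega_*(S,T)=H_*K(S,\Omega,T).$$

Likewise, for a covariant diagram $S$ with cofibrant values, $K(\Omega,\Omega,S)\to S$ is a quasi-isomorphism. The same filtration shows that its source is cofibrant. Thus $\operatorname{Hom}_\Omega(K(\Omega,\Omega,S),T)$ computes $\operatorname{Ext}_\Omega^*(S,T)$.

**The minimal model.** Deconcatenation sends $\iota(u)$ to $\sum_{u=vw}\iota(v)\otimes\iota(w)$. So $\iota$ is a morphism of cocategories for the coproduct $u\mapsto\sum_{u=vw}v\otimes w$ on $K(\Omega)$.

Each hom complex of the cobar constructions $B^cK(\Omega)$ and $B^cB(\Omega)$ is finitely filtered by the number of tensor factors. On the graded pieces, $B^c(\iota)$ is a sum of tensor products of shifts of $\iota$, so it is a quasi-isomorphism. The counit $B^cB(\Omega)\to\Omega$ is a quasi-isomorphism by general bar–cobar theory [HMS, II.4]. Composing gives the minimal model
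$$B^cK(\Omega)\xrightarrow{\ \sim\ }\Omega .$$
Taking $H_0$ shows that $\Omega$ is generated by the merges, subject only to the quadratic relations equating the two factorizations in Lemma 1.
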